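\documentclass[letterpaper, 11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\up}{top}
\DeclareMathOperator{\low}{bot}

\begin{document}

\title{The correlation constant of positroids and non-crossing partitions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correlation constant of a class of matroids measures how strongly two elements can attract each other in a weighted random basis. Huh, Schr\"oter and Wang \cite{HSW} showed that it is never more than $2$, and for positroids the value $1$ was asserted in \cite{Marcott}. In this paper, we show that the correlation constant of positroids is exactly $4/3$. The upper bound comes from a non-crossing partition, attached to a pair of bases, whose blocks can be exchanged independently of each other.
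\end{abstract}

\section{Introduction}

Put positive weights on the edges of a connected graph, and pick a spanning tree with probability proportional to the product of its weights. By Kirchhoff's theory of electrical networks, any two edges are negatively correlated. Matroids whose bases behave this way for all weights are called Rayleigh matroids \cite{CW}, and the unweighted version of the property underlies the sampling algorithm of Feder and Mihail \cite{FM}. Not every matroid is Rayleigh \cite{SW}. To measure the failure, Huh, Schr\"oter and Wang \cite{HSW} introduced the correlation constant, the supremum of
$$\frac{\Pr(e \in B,\ f \in B)\,\Pr(e \notin B,\ f \notin B)}{\Pr(e \in B,\ f \notin B)\,\Pr(e \notin B,\ f \in B)}$$
over all weights and all pairs of elements $e,f$, where $B$ is the random basis. They bounded it by $2$ using Hodge theory, gave realizable examples approaching $8/7$, and raised the problem of finding exact values.

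Positroids are the matroids of real matrices whose maximal minors are all nonnegative. They index the cells of the totally nonnegative Grassmannian \cite{Postnikov}. Lattice path matroids form a subclass that is known to be Rayleigh \cite{CTY},\cite{Xu}. The preprint \cite{Marcott} asserts that all positroids are Rayleigh, and this statement has been used in later work such as \cite{Tewari}. We will see that it is false, which leaves $2$ as the best earlier bound for positroids that we know of.

A positroid is determined by the ranks of its cyclic intervals \cite{Oh}, and its connected components form a non-crossing partition \cite{ARW}. McAlmon and Oh \cite{MO} showed that the rank of an arbitrary set is also governed by cyclic intervals, assembled along a non-crossing partition. A similar structure appears for a pair of bases. Whatever obstructs an exchange between two bases is a cyclic interval, and the obstructions again assemble into a non-crossing partition. The exchange itself is a form of the cluster swap for random surfaces, due to Sheffield \cite{Sheffield}.

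In this paper, we show that the correlation constant of positroids is exactly $4/3$. The main part is the upper bound, which holds for every positroid, every choice of weights and every pair of elements. We also show that negative correlation fails already in rank $4$, and that it does hold for elements that are close to each other on the circle. Our method depends on the cyclic order, and it does not determine the correlation constant of all matroids.

The paper is organized as follows. Section $2$ collects what we need about matroids and positroids. In section $3$ we build the non-crossing partition of a pair of bases, and use it to get quadratic inequalities between numbers of bases. In section $4$ we deduce our main result from these inequalities. In section $5$ we work out a family of examples, which shows that the result is sharp.

\section{Background materials}

\subsection{Matroids}

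We use \cite{Oxley} as our reference for matroid theory. Throughout, $\M$ is a matroid of rank $d$ on $[n] := \{1,\ldots,n\}$ with $n \geq 2$, and $\rk$ is its rank function. The rank function is \newword{submodular}: $\rk(X \cup Y) + \rk(X \cap Y) \leq \rk(X) + \rk(Y)$ for all $X,Y \subseteq [n]$.

Fix positive real weights $w_1,\ldots,w_n$. The \newword{weight} of a basis $B$ is $w(B) := \prod_{i \in B} w_i$, and the weight of a collection of bases is the sum of the weights of its members. For distinct $e,f \in [n]$, we write $M_{ef}$, $M_e^f$, $M_f^e$, $M^{ef}$ for the weight of the bases that contain the elements in the subscript and avoid the elements in the superscript.

\begin{definition}
The \newword{correlation constant} of a class of matroids is the smallest $\kappa$ such that
$$M_{ef} M^{ef} \leq \kappa\, M_e^f M_f^e$$
for every matroid in the class, all positive weights and all $e \neq f$. A matroid is \newword{Rayleigh} if it satisfies these inequalities with $\kappa = 1$.
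\end{definition}

\begin{remark}
Both sides of the inequality depend on $w_e$ and $w_f$ only through the factor $w_e w_f$. So once $e$ and $f$ are chosen, we will take $w_e = w_f = 1$.
\end{remark}

\subsection{Positroids}

Place $1,\ldots,n$ clockwise on a circle. The space between $p$ and $p+1$ is called the \newword{gap} $p$, and we index gaps by $\ZZ/n\ZZ$. For distinct gaps $p$ and $q$, the \newword{cyclic interval} $(p,q]$ is the set $\{p+1,\ldots,q\}$ of elements met while going clockwise from $p$ to $q$. The following description of positroids is the only one we need.

\begin{theorem}[\cite{Oh}, see also \cite{ARW}]
\label{thm:oh}
A matroid of rank $d$ on $[n]$ is a positroid if and only if its bases are exactly the $d$-subsets $B$ such that $|B \cap X| \leq \rk(X)$ for every cyclic interval $X$.
\end{theorem}

For example, take $n=6$ and $d=3$, and let the bases be all $3$-subsets other than $\{1,2,3\}$ and $\{5,6,1\}$. This is a positroid. It will be our running example, with all weights equal to $1$.

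It is convenient to record a basis by its partial sums, as in \cite{LP}. For distinct gaps $p,q$, set
$$D(p,q) := \rk\big((p,q]\big) - \frac{d}{n}\,\big|(p,q]\big|.$$

\begin{definition}
A \newword{height function} of a positroid $\M$ is a map $h : \ZZ/n\ZZ \to \RR$ such that $h(p) + pd/n$ is an integer for all $p$, and $h(q) - h(p) \leq D(p,q)$ for all $p \neq q$.
\end{definition}

The inequalities for two neighboring gaps force $h(p) - h(p-1) + d/n$ to be $0$ or $1$. Let $B$ be the set of elements $p$ for which it is $1$. Then $|B| = d$, and the inequality for $p,q$ reads $|B \cap (p,q]| \leq \rk((p,q])$. So by Theorem~\ref{thm:oh}, bases correspond bijectively to height functions up to adding an integer constant.

Two chords $pq$ and $p'q'$ with four distinct endpoints \newword{cross} if their endpoints alternate around the circle. In that case the union and the intersection of $(p,q]$ and $(p',q']$ are the intervals $(p,q']$ and $(p',q]$, in some order. Submodularity gives the following.

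\begin{lemma}[Uncrossing property]
\label{lem:uncross}
If the chords $pq$ and $p'q'$ cross, then $D(p,q) + D(p',q') \geq D(p,q') + D(p',q)$.
\end{lemma}

A partition of the gaps is \newword{non-crossing} if no chord with both ends in one block crosses a chord with both ends in another block.

\section{Clusters and Folding}

In this section we develop a way of exchanging many elements between two bases at once. From now on $\M$ is a positroid.

By a \newword{pair} we mean an ordered pair $(h,h')$ of height functions, up to adding the same integer to both. We write $B,B'$ for the corresponding bases, and the weight of the pair is $w(B)w(B')$. The \newword{difference} $g := h - h'$ is integer valued. It goes up by one at each element of $B \setminus B'$, goes down by one at each element of $B' \setminus B$, and is otherwise constant. A pair is determined by $B$, $B'$ and the value of $g$ at one gap.

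Fix a pair and an integer $\ell$. Let $\up(p)$ and $\low(p)$ be the larger and the smaller of the numbers $h(p)$ and $h'(p) + \ell$.

\begin{definition}
For distinct gaps $p,q$, we say that $p \to q$ is a \newword{link at level $\ell$} if $\up(q) - \low(p) > D(p,q)$. The \newword{clusters at level $\ell$} are the connected components of the undirected graph that these links form on the set of gaps.
\end{definition}

If $p \to q$ is a link, then $\up(q)$ and $\low(p)$ cannot both be read from $h$, and cannot both be read from $h'+\ell$. So either $g > \ell$ at both ends of the link, or $g < \ell$ at both ends. In particular, $g - \ell$ has constant sign on each cluster at level $\ell$.

To \newword{reflect} a set $K$ of gaps at level $\ell$ is to replace $(h,h')$ by $(h'+\ell,\,h-\ell)$ on $K$, and to leave it unchanged elsewhere. This turns $g$ into $2\ell - g$ on $K$.

\begin{lemma}[Cluster exchange property]
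\label{lem:exchange}
Let $K$ be a union of clusters at level $\ell$. Reflecting $K$ at level $\ell$ produces a pair with the same clusters at level $\ell$ and the same multiset union $B \uplus B'$. In particular, the weight does not change.
\end{lemma}
\begin{proof}
The reflection swaps the functions $h$ and $h'+\ell$ on $K$. Let $\tilde h$ be either of the two resulting functions. If $p$ and $q$ are both in $K$ or both outside $K$, then $\tilde h(q) - \tilde h(p)$ is a difference of values of $h$ or of $h'$, so it is at most $D(p,q)$. Otherwise $p \to q$ is not a link, and $\tilde h(q) - \tilde h(p) \leq \up(q) - \low(p) \leq D(p,q)$. Hence $\tilde h$ is a height function. The functions $\up$ and $\low$ are unchanged, and therefore so are the clusters. The function $h + h'$ is also unchanged, and it determines $B \uplus B'$.
\end{proof}

We call a cluster at level $0$ \newword{high} if $g \geq 1$ on it, and a cluster at level $1$ \newword{low} if $g \leq 0$ on it. Every gap lies in exactly one high or low cluster. The next statement is our two-basis counterpart of the non-crossing partitions of \cite{MO}.

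\begin{proposition}
\label{prop:noncrossing}
The high and low clusters of a pair form a non-crossing partition of the gaps.
\end{proposition}
\begin{proof}
Draw the links inside these clusters as straight chords. If two different clusters violate the non-crossing condition, then a path of links in one meets a path of links in the other. So it is enough to show that two crossing links $p \to q$ and $p' \to q'$ always belong to the same cluster.

The quantity $\up(q) - \low(p) - D(p,q)$ is an integer. Hence a link $p \to q$ satisfies
$$h(q) - h'(p) \geq D(p,q) + 1 \quad \text{(high)}, \qquad h'(q) + 1 - h(p) \geq D(p,q) + 1 \quad \text{(low)}.$$
Suppose first that both links are high or both are low, so that they are at the same level. Adding their inequalities and using Lemma~\ref{lem:uncross}, we get
$$\big(\up(q') - \low(p)\big) + \big(\up(q) - \low(p')\big) \geq D(p,q') + D(p',q) + 2.$$
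So $p \to q'$ or $p' \to q$ is a link, and all four gaps are in one cluster.

Now suppose that $p \to q$ is high and $p' \to q'$ is low. The same addition gives
$$\big(h'(q') - h'(p)\big) + \big(h(q) - h(p')\big) \geq D(p,q') + D(p',q) + 1.$$
This is impossible, since $h$ and $h'$ are height functions.
\end{proof}

In the running example, take $B = \{1,4,5\}$ and $B' = \{2,5,6\}$, with $g = (0,1,0,0,1,1)$ on the gaps $0,\ldots,5$. There is one high cluster $\{1,4,5\}$. For instance, $4 \to 1$ is a link because $B$ has two elements in the rank $2$ interval $\{5,6,1\}$. The low clusters are $\{0\}$ and $\{2,3\}$. Reflecting $\{2,3\}$ at level $1$ gives the bases $\{1,2,5\}$ and $\{4,5,6\}$.

We now bring in the two elements whose correlation we want to bound.

\begin{remark}
\label{rem:arcs}
Fix distinct elements $e$ and $f$. They cut the rest of the circle into two possibly empty arcs, and we name these so that the clockwise order is $e,I,f,J$. Let $p_1,p_2$ be the gaps just before and just after $e$, and let $p_3,p_4$ be the gaps just before and just after $f$.
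\end{remark}

We sort the bases by the number of elements they have in $I$. For $k \in \ZZ$, define four weights:
\begin{center}
\begin{tabular}{ll}
$a_k$: & the bases with $e \in B$, $f \in B$ and $|B \cap I| = k$,\\
$u_k$: & the bases with $e \in B$, $f \notin B$ and $|B \cap I| = k$,\\
$v_k$: & the bases with $e \notin B$, $f \in B$ and $|B \cap I| = k$,\\
$c_k$: & the bases with $e \notin B$, $f \notin B$ and $|B \cap I| = k+1$.
\end{tabular}
\end{center}
Note the shift in the last line. These sequences sum to $M_{ef}$, $M_e^f$, $M_f^e$ and $M^{ef}$ respectively.

For $\sigma \in \ZZ$ and $x \in \ZZ^4$, let $N_\sigma(x)$ be the total weight of the pairs such that $|B \cap I| + |B' \cap I| = \sigma$ and $g(p_i) = x_i$ for $i=1,2,3,4$. Following $g$ through $e$, $I$ and $f$, we find
\begin{equation}
\label{eq:dict}
a_k c_l = N_{k+l+1}(0,\,1,\,k-l,\,k-l+1), \qquad u_k v_l = N_{k+l}(0,\,1,\,k-l+1,\,k-l).
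\end{equation}

To \newword{fold $x$ down at $\ell$} is to replace every entry $x_i > \ell$ by $2\ell - x_i$. To \newword{fold $x$ up at $\ell$} is to do the same to every entry $x_i < \ell$.

\begin{lemma}[Folding]
\label{lem:fold}
If $x'$ is obtained by folding $x$ down or up at $\ell$, then $N_\sigma(x) \leq N_\sigma(x')$.
\end{lemma}
\begin{proof}
Given a pair counted by $N_\sigma(x)$, reflect the union of the level $\ell$ clusters of those $p_i$ whose entries are folded. These clusters contain none of the other $p_j$, because $g - \ell$ has constant sign on a cluster. By Lemma~\ref{lem:exchange}, we get a pair of the same weight that is counted by $N_\sigma(x')$. The clusters at level $\ell$ have not changed, so reflecting the clusters of the same $p_i$ again recovers the original pair. Hence the map is injective.
\end{proof}

We finish the section with the inequalities that drive the main result. Two of them follow from folding alone, and the middle one is where the non-crossing partition is needed.

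\begin{proposition}
\label{prop:local}
For all integers $k$ and $l$, we have
\begin{align}
\max(a_k c_{k-1},\, a_{k-1} c_k) &\leq u_k v_k, \label{eq:one}\\
a_k c_k + \max(a_{k+1} c_{k-1},\, a_{k-1} c_{k+1}) &\leq u_k v_{k+1} + u_{k+1} v_k, \label{eq:two}\\
a_k c_l \leq a_{l+1} c_{k-1} \quad \text{and} \quad c_k a_l &\leq c_{l+1} a_{k-1} \qquad \text{if } k \geq l+2. \label{eq:three}
\end{align}
\end{proposition}
\begin{proof}
Interchanging the names of $e$ and $f$ interchanges $I$ and $J$. It replaces $a_k,c_k,u_k,v_k$ by $a_{d-2-k}$, $c_{d-2-k}$, $v_{d-1-k}$, $u_{d-1-k}$. This swaps the two inequalities contained in each line, so we only prove the first one of each. We use \eqref{eq:dict} throughout.

For \eqref{eq:one}, folding down at $1$ gives $a_k c_{k-1} = N_{2k}(0,1,1,2) \leq N_{2k}(0,1,1,0) = u_k v_k$.

For \eqref{eq:three}, put $j = k-l \geq 2$ and $\sigma = k+l+1$. Folding down at $1$ and then up at $2-j$ gives
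$$a_k c_l = N_\sigma(0,1,j,j+1) \leq N_\sigma(0,1,2-j,1-j) \leq N_\sigma(0,1,2-j,3-j) = a_{l+1}c_{k-1}.$$

For \eqref{eq:two}, put $\sigma = 2k+1$, and let $\G$ be the set of pairs counted by $N_\sigma(0,1,0,1) = a_k c_k$. In such a pair, $p_1$ and $p_3$ lie in low clusters, while $p_2$ and $p_4$ lie in high clusters. Let $\G_1 \subseteq \G$ consist of the pairs in which $p_1$ and $p_3$ are in different low clusters. Let $\G_2 \subseteq \G$ consist of the pairs in which $p_2$ and $p_4$ are in different high clusters. The chords $p_1p_3$ and $p_2p_4$ cross, so Proposition~\ref{prop:noncrossing} tells us that $\G = \G_1 \cup \G_2$.

On $\G_1$ reflect the cluster of $p_3$ at level $1$, and on $\G_2$ reflect the cluster of $p_4$ at level $0$. Both maps are injective and preserve weights by Lemma~\ref{lem:exchange}. Writing $w$ for total weight, we get
$$w(\G_1) \leq N_\sigma(0,1,2,1) = u_{k+1}v_k, \qquad w(\G_2) \leq N_\sigma(0,1,0,-1) = u_k v_{k+1}.$$
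Since $w(\G) + w(\G_1 \cap \G_2) = w(\G_1) + w(\G_2)$, it remains to show that $w(\G_1 \cap \G_2) \geq a_{k+1}c_{k-1}$.

Take a pair $P$ counted by $N_\sigma(0,1,2,3) = a_{k+1}c_{k-1}$. Apply the injections from Lemma~\ref{lem:fold}, folding down at $1$ and then up at $0$:
$$P : (0,1,2,3) \quad \longmapsto \quad P' : (0,1,0,-1) \quad \longmapsto \quad P'' : (0,1,0,1).$$
Let $K$ and $K'$ be the sets reflected in the first and second step. We claim that $P'' \in \G_1 \cap \G_2$.

The level $0$ cluster of $p_4$ in $P''$ is $K'$, which does not contain $p_2$. So $P'' \in \G_2$. Next, the difference of $P''$ is positive on $K'$, so the low cluster of $p_3$ in $P''$ avoids $K'$. Outside $K'$ the pairs $P'$ and $P''$ agree, so the links of this cluster are also level $1$ links of $P'$. Hence the cluster is contained in the level $1$ cluster of $p_3$ in $P'$, and therefore in $K$. Since $p_1 \notin K$, we get $P'' \in \G_1$.
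\end{proof}

In the running example, take $e=1$ and $f=4$. The nonzero terms are $a_0 = a_1 = c_0 = c_1 = 2$, $u_1 = 4$ and $(v_0,v_1,v_2) = (1,4,1)$. For $k=0$, both sides of \eqref{eq:two} are equal to $4$.

\begin{corollary}
\label{cor:window}
For any $k$, the elements $e$ and $f$ are negatively correlated among the bases with $|B \cap I| \in \{k,k+1\}$. In particular, $M_{ef}M^{ef} \leq M_e^f M_f^e$ whenever $I$ or $J$ has rank at most $1$.
\end{corollary}
\begin{proof}
The first claim means that $(a_k + a_{k+1})(c_{k-1} + c_k) \leq (u_k + u_{k+1})(v_k + v_{k+1})$. This follows by adding \eqref{eq:two} to the instances $k$ and $k+1$ of \eqref{eq:one}. For the second claim take $k=0$, after interchanging $e$ and $f$ if necessary.
\end{proof}

\section{Correlation of arbitrary pairs}

When $|B \cap I|$ takes more than two values, we have to combine the inequalities of Proposition~\ref{prop:local} over all $k$. The constant $4/3 = (2/\sqrt{3})^2$ comes from the following lemma, whose quadratic form resembles the copositive matrices of \cite{Hildebrand}. All sequences in this section are indexed by $\ZZ$, and $z_+$ stands for $\max(z,0)$.

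\begin{lemma}
\label{lem:copositive}
Let $x_k \geq 0$ be finitely supported, and let $0 \leq \theta_k \leq 1$. Then
$$\sum_k x_k^2 + \sum_k \theta_{k-1}\theta_k\, x_{k-1}x_{k+1} \;\geq\; \sqrt{3} \sum_k \theta_k\, x_k x_{k+1}.$$
\end{lemma}
\begin{proof}
Both sides are affine in each $\theta_k$, so we may assume that each $\theta_k$ is $0$ or $1$. Cut the sequence between $k$ and $k+1$ whenever $\theta_k = 0$, and extend each piece by zeros. The inequality becomes a sum of one inequality for each piece, so we may assume that $\theta_k = 1$ for all $k$.

For $r,s \geq 0$, set
$$F(r,s) := \tfrac14 (\sqrt3\, s - r)_+^2 + \tfrac14 (s - \sqrt3\, r)_+^2.$$
Then $F(r,s) + F(s,r) = r^2 + s^2 - \sqrt3\, rs$. So the left side of the lemma minus the right side equals
$$\sum_k \Big( F(x_{k-1},x_k) + F(x_{k+1},x_k) + x_{k-1}x_{k+1} - x_k^2 \Big).$$
We show that every summand is nonnegative. This is clear if $x_k = 0$. Otherwise, by homogeneity and symmetry, we need
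$$H := F(r,1) + F(t,1) + rt - 1 \geq 0 \qquad \text{for } r \geq t \geq 0.$$
\begin{itemize}
\item If $t \leq 1/\sqrt3$, then $F(t,1) = 1 - \sqrt3\, t + t^2$. With $z = (\sqrt3 - r)_+$, we get $H \geq z^2/4 + t^2 - tz \geq 0$.
\item If $t > 1/\sqrt3$ and $r \geq \sqrt3$, then already $rt \geq 1$.
\item If $1/\sqrt3 < t \leq r < \sqrt3$, then $4H = (r + t - 2/\sqrt3)^2 + 2(r - 1/\sqrt3)(t - 1/\sqrt3) \geq 0$. \qedhere
\end{itemize}
\end{proof}

The next lemma is what we need in the special case $a_k = c_k = \mu_k$, with $m_k$ standing for $u_k + v_k$.

\begin{lemma}
\label{lem:diagonal}
Let $m_k$ and $\mu_k$ be nonnegative and finitely supported. Suppose that for all $k$ and all $\rho > 0$,
\begin{equation}
\label{eq:window}
m_{k+1} + \rho\, m_k \geq 2\sqrt{(\mu_{k+1} + \rho \mu_k)(\mu_k + \rho \mu_{k-1})}.
\end{equation}
Then $\sum_k m_k \geq \sqrt3 \sum_k \mu_k$.
\end{lemma}
\begin{proof}
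Letting $\rho \to 0$ shows that $m_k \geq 2\sqrt{\mu_{k-1}\mu_k}$ for all $k$. So there are numbers $x_k \geq y_k \geq 0$ with
$$x_k^2 + y_k^2 = m_k, \qquad x_k^2 y_k^2 = \mu_{k-1}\mu_k.$$
Put $t_k = x_k^2 - y_k^2$, so that $t_k^2 = m_k^2 - 4\mu_{k-1}\mu_k$. Squaring \eqref{eq:window} and dividing by $\rho$ gives
$$\rho^{-1} t_{k+1}^2 + \rho\, t_k^2 + 2 m_k m_{k+1} \geq 4\mu_k^2 + 4\mu_{k-1}\mu_{k+1}.$$
The infimum of the left side over $\rho$ is $2t_kt_{k+1} + 2m_km_{k+1}$. Hence
$$(x_k x_{k+1})^2 + (y_k y_{k+1})^2 \geq \mu_k^2 + \mu_{k-1}\mu_{k+1}.$$
The two terms on the left have the same product as the two terms on the right. Since their sum is at least as large, so is their maximum. This gives $x_k x_{k+1} \geq \mu_k$.

Write $\mu_k = \theta_k x_k x_{k+1}$ with $0 \leq \theta_k \leq 1$, taking $\theta_k = 0$ when $x_kx_{k+1} = 0$. Then $y_k^2 = \theta_{k-1}\theta_k x_{k-1}x_{k+1}$ for every $k$, both sides being zero when $x_k = 0$. The claim is now Lemma~\ref{lem:copositive}.
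\end{proof}

To reduce the general case to this one, we match the sequences $a$ and $c$ from left to right, as in the transport proof of the Pr\'ekopa--Leindler inequality. We then keep only the mass that does not move.

\begin{theorem}
\label{thm:main}
For every positroid, all positive weights and any two distinct elements $e$ and $f$, we have
$$M_{ef}\,M^{ef} \leq \frac43\, M_e^f\, M_f^e.$$
\end{theorem}
\begin{proof}
We may assume that $Z := M_{ef}M^{ef}$ is positive. Pick any $\lambda > 0$. Divide the sequences $a$ and $c$ by their sums, multiply $u$ by $\lambda/\sqrt{Z}$, and multiply $v$ by $1/(\lambda\sqrt{Z})$. We keep the same names for the new sequences. They still satisfy Proposition~\ref{prop:local}, and now $\sum a_k = \sum c_k = 1$. We will show that
\begin{equation}
\label{eq:goal}
\sum_k (u_k + v_k) \geq \sqrt3.
\end{equation}
This says $\lambda M_e^f + \lambda^{-1} M_f^e \geq \sqrt{3Z}$, and taking the infimum over $\lambda$ gives the theorem.

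\medskip
\emph{The matching.} Let $A_k = \sum_{j<k} a_j$ and $C_k = \sum_{j<k} c_j$. Summing the first inequality of \eqref{eq:three} over all $k \geq j+1$ and $l \leq j-1$ gives $(1 - A_{j+1})C_j \leq A_{j+1}(1 - C_j)$, that is, $C_j \leq A_{j+1}$. The second inequality gives $A_j \leq C_{j+1}$ in the same way. Therefore
$$\mu_k := \min(A_{k+1},C_{k+1}) - \max(A_k,C_k)$$
is nonnegative. With $\delta_k := A_k - C_k$, we have
\begin{equation}
\label{eq:split}
a_k = \mu_k + (\delta_{k+1})_+ + (-\delta_k)_+, \qquad c_k = \mu_k + (-\delta_{k+1})_+ + (\delta_k)_+.
\end{equation}
In particular, $\sum \mu_k + \sum |\delta_k| = 1$. Define
$$m_k := u_k + v_k - 2|\delta_k|.$$
By \eqref{eq:one} and \eqref{eq:split} we have $u_kv_k \geq \delta_k^2$, so $m_k \geq 0$. If $m$ and $\mu$ satisfy \eqref{eq:window}, then Lemma~\ref{lem:diagonal} gives
$$\sum_k (u_k + v_k) \geq \sqrt3 \sum_k \mu_k + 2\sum_k |\delta_k| \geq \sqrt3,$$
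which is \eqref{eq:goal}. So it only remains to check \eqref{eq:window}.

\medskip
\emph{Checking \eqref{eq:window}.} Fix $k$ and $\rho > 0$. Write $\mu_-,\mu,\mu_+$ for $\mu_{k-1},\mu_k,\mu_{k+1}$, and put $\varepsilon = |\delta_{k+1}|$ and $\varepsilon' = |\delta_k|$. Set
$$U = (u_{k+1} + \rho u_k)(v_{k+1} + \rho v_k), \qquad V = \sqrt{(\mu_+ + \rho\mu)(\mu + \rho\mu_-)}, \qquad E = \varepsilon + \rho\varepsilon'.$$
The inequality of arithmetic and geometric means gives $m_{k+1} + \rho m_k \geq 2\sqrt{U} - 2E$. So it is enough to show $U \geq (V+E)^2$. Proposition~\ref{prop:local} is symmetric in $a$ and $c$, so we may assume that $\delta_{k+1} \geq 0$. We expand
$$U = u_{k+1}v_{k+1} + \rho\,(u_kv_{k+1} + u_{k+1}v_k) + \rho^2 u_kv_k$$
and bound the three terms using \eqref{eq:one} and \eqref{eq:two}, in a way that depends on the sign of $\delta_k$.

First suppose that $\delta_k \geq 0$. Then
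$$U \geq a_kc_{k+1} + \rho\,(a_kc_k + a_{k-1}c_{k+1}) + \rho^2 a_{k-1}c_k = (c_{k+1} + \rho c_k)(a_k + \rho a_{k-1}).$$
By \eqref{eq:split}, this is at least $(\mu_+ + \rho\mu + E)(\mu + \rho\mu_- + E) \geq (V+E)^2$.

Now suppose that $\delta_k < 0$. Then
$$U \geq a_k\,(c_{k+1} + \rho c_k + \rho^2 c_{k-1}) + \rho \max(a_{k-1}c_{k+1},\, a_{k+1}c_{k-1}).$$
By \eqref{eq:split}, we have $a_k = \mu + \varepsilon + \varepsilon'$ and $c_k = \mu$. We also have $c_{k+1} \geq \mu_+ + \varepsilon$, $c_{k-1} \geq \mu_- + \varepsilon'$ and $a_{k \pm 1} \geq \mu_\pm$. Put $W = \mu_+ + \rho\mu + \rho^2\mu_-$, so that $V^2 = \mu W + \rho\mu_-\mu_+$. We get
\begin{align*}
U &\geq (\mu + \varepsilon + \varepsilon')(W + \varepsilon + \rho^2\varepsilon') + \rho\mu_-\mu_+ + \rho\max(\mu_-\varepsilon,\, \mu_+\varepsilon')\\
&= V^2 + (\varepsilon + \varepsilon')(\varepsilon + \rho^2\varepsilon') + \varepsilon\,(W + \mu) + \varepsilon'(W + \rho^2\mu) + \rho\max(\mu_-\varepsilon,\, \mu_+\varepsilon').
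\end{align*}
The second term is at least $E^2$ by the Cauchy--Schwarz inequality. Let $S = (\mu_+ + \rho\mu) + (\mu + \rho\mu_-)$, and note that $S \geq 2V$. Since $W + \mu = S + \rho(\rho-1)\mu_-$ and $W + \rho^2\mu = \rho S + (1-\rho)\mu_+$, the last three terms add up to
$$SE + \Big( \rho(\rho-1)\mu_-\varepsilon + (1-\rho)\mu_+\varepsilon' + \rho\max(\mu_-\varepsilon,\, \mu_+\varepsilon') \Big).$$
The expression in parentheses is nonnegative: bound the maximum below by $\mu_-\varepsilon$ if $\rho \leq 1$, and by $\mu_+\varepsilon'$ if $\rho \geq 1$. Hence $U \geq V^2 + E^2 + 2VE$, as needed.
\end{proof}

For a random basis $B$ of a positroid, the theorem implies
$$\Pr(e,f \in B) \leq \tfrac43 \Pr(e \in B)\Pr(f \in B).$$
Indeed, if $M$ is the total weight of all bases, then $M \cdot M_{ef} - (M_{ef} + M_e^f)(M_{ef} + M_f^e)$ equals $M_{ef}M^{ef} - M_e^fM_f^e$, which is at most $\frac13 M_e^f M_f^e$.

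\section{Application}

In this section we compute the correlation for a family that contains the running example, and compare it with Theorem~\ref{thm:main}. The construction is similar in spirit to the truncated graphic examples of \cite{HSW}.

Take integers $r,s \geq 2$, and arrange $e,I,f,J$ on a circle as in Remark~\ref{rem:arcs}, with $|I| \geq r$ and $|J| \geq s$. Form the parallel connection along $e$ of the uniform matroid of rank $r$ on $I \cup \{e\}$ and the uniform matroid of rank $s$ on $J \cup \{e\}$. Then add $f$ by a free extension (see \cite{Oxley} for both operations). The result is a matroid of rank $d = r+s-1$, whose bases are the $d$-subsets $B$ with
$$|B \cap (I \cup \{e\})| \leq r \qquad \text{and} \qquad |B \cap (J \cup \{e\})| \leq s.$$
Both of these sets are cyclic intervals, so the matroid is a positroid by Theorem~\ref{thm:oh}.

Give every element weight $1$. The possible values of $(|B \cap I|, |B \cap J|)$ are as follows:
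\begin{itemize}
\item for $M_e^f$, only $(r-1,s-1)$;
\item for $M_{ef}$, the values $(r-2,s-1)$ and $(r-1,s-2)$;
\item for $M^{ef}$, the values $(r,s-1)$ and $(r-1,s)$;
\item for $M_f^e$, the values $(r-1,s-1)$, $(r,s-2)$ and $(r-2,s)$.
\end{itemize}
Let $\alpha = \binom{|I|}{r}/\binom{|I|}{r-1}$ and $\alpha' = \binom{|I|}{r-2}/\binom{|I|}{r-1}$, and define $\beta$ and $\beta'$ in the same way from $J$ and $s$. Then
\begin{equation}
\label{eq:ratio}
\frac{M_{ef}\,M^{ef}}{M_e^f\, M_f^e} = \frac{(\alpha' + \beta')(\alpha + \beta)}{1 + \alpha\beta' + \alpha'\beta}.
\end{equation}
The running example has $r = s = |I| = |J| = 2$, and its ratio is $2/3$.

Now take $r = 2$, $s = 3$ and $|I| = |J| = 8$. This is a positroid of rank $4$ on $18$ elements, and
$$M_{ef}\,M^{ef} = 92 \cdot 1232 = 113344 > 112896 = 224 \cdot 504 = M_e^f\,M_f^e.$$
So $e$ and $f$ are positively correlated, even in a uniformly random basis. The rank is as small as possible, because all matroids of rank at most $3$ are Rayleigh \cite{Wagner}.

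\begin{remark}
This example contradicts Theorem 1.1 of \cite{Marcott}. The argument there chooses one family of paths in a planar network for each basis, and applies a reversible recoloring to a pair of such families. The families that come out need not be the chosen ones, so the induced map on pairs of bases need not be injective.
\end{remark}

Finally, take $r = s$ and $|I| = |J| = 2r-2$. Then $\alpha = \alpha' = \beta = \beta' = (r-1)/r$, and \eqref{eq:ratio} becomes
$$\frac{4(r-1)^2}{r^2 + 2(r-1)^2},$$
which tends to $4/3$ as $r$ grows. Together with Theorem~\ref{thm:main}, this gives the exact value.

\begin{corollary}
The correlation constant of the class of positroids is $4/3$.
\end{corollary}

\end{document}
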